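# A short proof of stability for the kinetic myxobacteria model with directional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanzler and Schmeiser proved that the uniform state of a kinetic model for myxobacteria is exponentially stable in $H^2$ when the angular diffusivity is large compared with the mass. We give a short proof that uses no modified entropy, no small tuning parameter and no commutators. The idea is to differentiate the equation in time rather than in angle. The same proof gives the exact range of parameters in which the theorem holds.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\omega(\varphi)=(\cos\varphi,\sin\varphi)$. The model of [7, 8], for a density $f(x,\varphi,t)$ on $\mathbb T^2\times\mathbb T$, is

$$
\partial_t f+\omega\cdot\nabla_x f=\mu\,\partial_\varphi^2f+Q(f,f),\qquad f|_{t=0}=f_I. \tag{1}
$$

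The collision operator acts only on $\varphi$. In terms of the angle $\theta$ between the two colliding bacteria,

$$
\begin{aligned}
Q(f,g)(\varphi)={}&\int_{|\theta|<\pi/2}b(\theta)\,f(\varphi-\tfrac\theta2)\,g(\varphi+\tfrac\theta2)\,d\theta\\
&+\int_{\pi/2<|\theta|<\pi}b(\theta)\,f(\varphi+\pi)\,g(\varphi+\pi+\theta)\,d\theta
-\int_{-\pi}^{\pi}b(\theta)\,f(\varphi)\,g(\varphi+\theta)\,d\theta .
\end{aligned} \tag{2}
$$

This is the operator of [8], with $\varphi_*=\varphi+\theta/2$ in the first integral and $\varphi_*=\varphi+\theta$ in the other two. The cross-section is $b=|\sin\theta|$ (rods) or $b=1$ (Maxwellian myxos).

We normalize $dx$ so that $\mathbb T^2$ has measure one. The uniform state with mass $M=\iint f\,d\varphi\,dx>0$ is then $f_0=M/2\pi$, as in [8]. We write $H^2=H^2(\mathbb T^2\times\mathbb T)$, and understand solutions in the sense of distributions.

**Theorem 1.** *Let $\mu>4M$. There are $\varepsilon,C,\lambda>0$, depending only on $\mu$, $M$ and $b$, with the following property. For every real $f_I\in H^2$ of mass $M$ with $\|f_I-f_0\|_{H^2}\le\varepsilon$, problem (1) has a unique solution $f\in C([0,\infty);H^2)$. This solution is positive, and*

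$$
\|f(t)-f_0\|_{H^2}\le Ce^{-\lambda t}\|f_I-f_0\|_{H^2}\qquad(t\ge0). \tag{3}
$$

This is the main theorem of Kanzler and Schmeiser [8, Theorem 1], with their hypothesis "$\mu/M$ large enough" made explicit. Section 2 contains the whole proof. A further calculation in Section 3 gives the optimal hypothesis.

**Theorem 2.** *The conclusion of Theorem 1 holds if and only if $\mu>\mu_*$, where $\mu_*=f_0/6$ for rods and $\mu_*=(1-\pi/4)f_0$ for Maxwellian myxos.*

### Previous work

The only earlier proof of the theorem that I know is the one in [8]. It ends with a Picard iteration, which is prepared in three stages.

1. Linear decay in $L^2$ is proved for $\mu>13M/2$ by the hypocoercivity method of Dolbeault, Mouhot and Schmeiser [5]. A small multiple of a cross term, built from an auxiliary nonlocal operator, is added to the energy. The resulting dissipation has seven terms. Estimating them uses operator bounds from [5] and elliptic regularity.
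2. The decay is lifted to $H^2$ by an outlined recursion over $\partial_\varphi f$, $\nabla_x\partial_\varphi f$ and $\partial_\varphi^2f$. This loses some of the rate, and the authors allow for a larger ratio $\mu/M$.
3. The nonlinearity is bounded using a Leibniz rule for $Q$ and three bilinear estimates.

The values $\mu_*$ also appear in [8, §3.1], as thresholds of linear stability for the spatially homogeneous equation.

Two recent papers are related. Bouin and Frouvelle [3] prove stability up to the threshold for a different model, the kinetic Vicsek equation, using cross terms built from commutators. Roschkowski and Gernandt [10] transfer linear decay between equations with comparable dissipations. Their principle offers another route to stage 1, but takes the decay of a reference equation as input.

### What is new

Each of the three stages is replaced by a direct argument.

1. For a linear solution $v$ with spatial frequency $k\ne0$, the plain energy $\|\partial_tv\|^2+\frac14|k|^2\|v\|^2$ is already strictly dissipated. This follows from two scalar equations and Cauchy–Schwarz. Writing a given solution as $\frac12|k|v-\partial_tv$ turns it into $L^2$ decay, with explicit constants.
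2. In the $H^2$ norm we replace $\partial_\varphi^2$ by the generator of the linear flow. The generator commutes with the flow, so $H^2$ decay follows at once, with the same rate.
3. We write $Q$ as a single integral of rotated products, from which all the properties we need can be read off.

Theorem 2 also appears to be new. For rods it requires only $\mu/M>1/(12\pi)$.

The idea that a degenerate dissipation becomes coercive on solutions once time and space derivatives are included comes from Guo's energy method [6]. A related idea underlies the space-time inequalities of [2, 4]. Treating one spatial frequency at a time is standard; see [1]. The final fixed-point argument is the usual one, as in [8]. No result from these papers is used.

### Textbook facts used

The space $H^2(\mathbb T^3)$ is an algebra and embeds in $L^\infty$. We also use these facts about $C_0$-semigroups [9, Chapters 1, 3, 4]:

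- A bounded perturbation of a generator is a generator with the same domain.
- If $A$ generates a contraction semigroup, then $s-A$ is invertible for $s>0$.
- If $u(0)\in D(A)$ and $G$ is continuous with values in $D(A)$, then Duhamel's formula gives the unique classical solution of $\dot u=Au+G$.

## 2. Proof of Theorem 1

Functions may be complex valued. For $u\in L^2(\mathbb T)$ with Fourier coefficients $\hat u_n$, we put $\|u\|^2=\sum_n|\hat u_n|^2$.

### Step 1. The collision operator

Let $R_af(\varphi)=f(\varphi+a)$. Put $\sigma(\theta)=\theta/2$ for $|\theta|<\pi/2$ and $\sigma(\theta)=\pi$ otherwise. Then (2) reads

$$
Q(f,g)=\int_{-\pi}^{\pi}b(\theta)\,\big(R_{-\sigma(\theta)}-1\big)\big(f\,R_\theta g\big)\,d\theta. \tag{4}
$$

Rotations preserve constants, integrals and the $H^2$ norm, and $H^2$ is an algebra. Hence

$$
Q(f_0,f_0)=0,\qquad \int_{\mathbb T}Q(f,g)\,d\varphi=0,\qquad \|Q(f,g)\|_{H^2}\le C_Q\|f\|_{H^2}\|g\|_{H^2}. \tag{5}
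$$

By (4), the operator $Ku=Q(u,f_0)+Q(f_0,u)$ multiplies $e^{in\varphi}$ by $f_0q_n$, where

$$
q_n=\int_{-\pi}^{\pi}b(\theta)\,\big(e^{-in\sigma(\theta)}-1\big)\big(1+e^{in\theta}\big)\,d\theta. \tag{6}
$$

The substitution $\theta\mapsto-\theta$ shows that $q_n$ is real. Also $q_0=0$ and $|q_n|\le8\pi$, so $\|K\|\le4M$. Since $\mu>4M$, the numbers $d_n=\mu n^2-f_0q_n$ satisfy

$$
d_0=0,\qquad \gamma:=\inf_{n\ne0}d_n>0. \tag{7}
$$

This is the only use of the hypothesis $\mu>4M$.

Write $f=f_0+h$ and $h=\sum_{k\in\mathbb Z^2}h_k(\varphi,t)e^{ik\cdot x}$. Equation (1) becomes

$$
\dot h_k=A_kh_k+Q(h,h)_k,\qquad A_k=\mu\partial_\varphi^2+K-ik\cdot\omega. \tag{8}
$$

Each $A_k$ is a bounded perturbation of $\mu\partial_\varphi^2$, so it generates a semigroup on $L^2(\mathbb T)$ and has domain $H^2(\mathbb T)$. This is a contraction semigroup, because

$$
\operatorname{Re}\langle A_ku,u\rangle=-\sum_nd_n|\hat u_n|^2\le-\gamma\sum_{n\ne0}|\hat u_n|^2. \tag{9}
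$$

### Step 2. Decay at each spatial frequency

**Lemma.** *Let $\lambda=\gamma/(5+4d_1^2)$ and $u\in L^2(\mathbb T)$. If $k=0$, assume $\hat u_0=0$. Then*

$$
\|e^{tA_k}u\|\le\sqrt2\,e^{-\lambda t}\|u\|.
$$

*Proof.* For $k=0$ the semigroup multiplies $\hat u_n$ by $e^{-d_nt}$, and the claim is clear.

Let $k\ne0$ and $s=|k|/2\ge1/2$. After a rotation in $\varphi$ we may assume $k\cdot\omega=2s\cos\varphi$. By density we may assume $u\in D(A_k)$. Define

$$
v(t)=e^{tA_k}(s-A_k)^{-1}u,\qquad E(t)=\|\dot v\|^2+s^2\|v\|^2 .
$$

Then $e^{tA_k}u=sv-\dot v$. Since $\operatorname{Re}\langle\dot v,v\rangle\le0$ by (9),

$$
E(t)\le\|e^{tA_k}u\|^2\le2E(t).
$$

It therefore suffices to show that $\dot E\le-2\lambda E$.

Let $c_n(t)$ be the Fourier coefficients of $v(t)$. As $v(0)\in D(A_k^2)$, both $v$ and $\dot v$ are classical solutions of $\dot w=A_kw$. Applying (9) to each gives

$$
\dot E\le-2\gamma F,\qquad F:=\sum_{n\ne0}\big(|\dot c_n|^2+s^2|c_n|^2\big).
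$$

Only the terms $|\dot c_0|^2$ and $s^2|c_0|^2$ of $E$ are missing from $F$. The equation $\dot v=A_kv$ says that $\dot c_n=-d_nc_n-is(c_{n-1}+c_{n+1})$, and the cases $n=0$ and $n=1$ supply exactly these terms:

$$
\dot c_0=-is(c_{-1}+c_1),\qquad sc_0=i\dot c_1+id_1c_1-sc_2 .
$$

By Cauchy–Schwarz,

$$
|\dot c_0|^2\le2F,\qquad s^2|c_0|^2\le(2+d_1^2/s^2)F\le(2+4d_1^2)F.
$$

Thus $E\le(5+4d_1^2)F$, and so $\dot E\le-2\lambda E$. ∎

### Step 3. Decay in $H^2$

Let $X$ be the space of functions in $H^2$ with integral zero, with the norm

$$
\|h\|_X^2=\sum_k\Big((1+|k|^4)\|h_k\|^2+\|A_kh_k\|^2\Big).
$$

With $\mu\partial_\varphi^2$ in place of $A_k$, this norm is equivalent to the $H^2$ norm by Parseval's identity. Since $\|A_k-\mu\partial_\varphi^2\|\le4M+|k|$, the same is true of $\|\cdot\|_X$.

Define $S(t)$ on $X$ by $(S(t)h)_k=e^{tA_k}h_k$. The operator $A_k$ commutes with $e^{tA_k}$, and both $h_0$ and $A_0h_0$ have mean zero. Applying the Lemma to $h_k$ and to $A_kh_k$ gives

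$$
\|S(t)h\|_X\le\sqrt2\,e^{-\lambda t}\|h\|_X. \tag{10}
$$

By dominated convergence in the sum over $k$, the semigroup $S$ is strongly continuous on $X$.

### Step 4. The nonlinear equation

By (5), $Q$ maps $X\times X$ to $X$, with $\|Q(g,h)\|_X\le\kappa\|g\|_X\|h\|_X$ for some $\kappa>0$. A solution $f\in C([0,\infty);H^2)$ of (1) is $C^1$ in time with values in $L^2$, by the equation itself, and it conserves mass. Put $h_I=f_I-f_0\in X$. Duhamel's formula for (8) shows that such solutions correspond exactly to the solutions $h\in C([0,\infty);X)$ of

$$
h=S(\cdot)h_I+B(h,h),\qquad B(g,h)(t):=\int_0^tS(t-\tau)\,Q(g(\tau),h(\tau))\,d\tau. \tag{11}
$$

*Existence and decay.* Let $Z$ be the Banach space of continuous $h:[0,\infty)\to X$ with $\|h\|_Z=\sup_te^{\lambda t}\|h(t)\|_X<\infty$. From (10) and $\int_0^te^{-\lambda(t-\tau)}e^{-2\lambda\tau}d\tau\le e^{-\lambda t}/\lambda$ we get

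$$
\|B(g,h)\|_Z\le\beta\|g\|_Z\|h\|_Z,\qquad\beta=\sqrt2\,\kappa/\lambda .
$$

Suppose that $\delta:=\|h_I\|_X\le1/(8\beta)$. On the ball $\|h\|_Z\le2\delta$, the map $h\mapsto S(\cdot)h_I+B(h,h)$ is bounded by $\sqrt2\,\delta+4\beta\delta^2\le2\delta$. Its Lipschitz constant there is at most $4\beta\delta\le1/2$. So it has a fixed point in this ball, which proves existence and (3).

*Uniqueness.* Any two solutions $g,h\in C([0,\infty);X)$ of (11) satisfy

$$
\|g(t)-h(t)\|_X\le\sqrt2\,\kappa\int_0^t\big(\|g\|_X+\|h\|_X\big)\|g-h\|_X\,d\tau,
$$

so they agree by Gronwall's lemma.

*Positivity.* The complex conjugate $\bar f$ is also a solution, so $f$ is real. For small $\varepsilon$, estimate (3) and the embedding $H^2\subset L^\infty$ give $f\ge f_0/2$. This completes the proof of Theorem 1. ∎

## 3. The exact threshold: proof of Theorem 2

**Sufficiency.** We only need to verify (7). Put $z=\cos(n\theta/2)$. Taking real parts in (6) gives

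$$
q_n=4\int_0^{\pi/2}b\,z(1-z)\,d\theta-2\big(1-(-1)^n\big)\int_{\pi/2}^{\pi}b\,(1+\cos n\theta)\,d\theta .
$$

The first term is at most $\int_0^{\pi/2}b\,d\theta$, and the subtracted term is nonnegative. Evaluating the subtracted term for $|n|=1$, and the first term for $|n|=2$, we obtain:

| $b$ | $n=\pm1$ | $n=\pm2$ | $\lvert n\rvert\ge3$ |
|---|---|---|---|
| $\lvert\sin\theta\rvert$ | $q_n\le1-2<0$ | $q_n/n^2=1/6$ | $q_n/n^2\le1/9$ |
| $1$ | $q_n\le\frac\pi2-(2\pi-4)<0$ | $q_n/n^2=1-\frac\pi4>0.21$ | $q_n/n^2\le\frac\pi{18}<0.18$ |

In both cases $q_n/n^2$ is largest at $n=\pm2$, and $\mu_*=f_0q_2/4$. Hence $d_n\ge(\mu-\mu_*)n^2$, and (7) holds whenever $\mu>\mu_*$.

**Necessity.** Let $\mu\le\mu_*$, so that $d_2\le0$, and suppose that the conclusion of Theorem 1 holds. Take $f_I=f_0+2\eta\cos2\varphi$ with $\eta>0$ small. Let $a(t)$ be the Fourier coefficient of $f(t)-f_0$ with $k=0$ and $n=2$. By (8), (5) and (3),

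$$
a(0)=\eta,\qquad a(t)\to0,\qquad|\dot a+d_2a|\le C'\eta^2e^{-2\lambda t},
$$

with $C'$ independent of $\eta$. Since $e^{d_2t}\le1$, it follows that

$$
\eta=\Big|\int_0^\infty\frac{d}{dt}\big(e^{d_2t}a\big)\,dt\Big|\le\frac{C'\eta^2}{2\lambda}.
$$

This is false for small $\eta$. ∎
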